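\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\HOM}{\mathit{Hom}}
\newcommand{\Qco}{\mathfrak{Qco}}
\newcommand{\PL}{\mathbf{P}^1(k)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Uo}{\mathcal{U}^{\perp}}
\newcommand{\barP}{\widetilde{\mathcal{P}}}
\newcommand{\barUo}{\widetilde{\mathcal{U}^{\perp}}}
\newcommand{\dgP}{\mathit{dg}\widetilde{\mathcal{P}}}
\newcommand{\dgUo}{\mathit{dg}\widetilde{\mathcal{U}^{\perp}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

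\title[The locally projective model structure]{An explicit construction
of the locally projective monoidal model structure on the projective
line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enochs, Estrada and Garc\'{\i}a-Rozas proved that the unbounded
complexes of quasi-coherent sheaves on the projective line over a field
carry a monoidal model structure with the dg-locally projective
complexes as cofibrant objects. We give a short proof that checks
Quillen's axioms directly. Both factorizations are given by functorial
formulas, built from a presentation by line bundles and the tensor
product with one fixed sheaf. The proof also shows that cofibrancy and
fibrancy can be tested one degree at a time.
\end{abstract}
\maketitle

\section{Introduction}

For a commutative ring, the projective model structure on unbounded
complexes of modules is compatible with the tensor product, and so it
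gives access to both the extension and the torsion functors
\cite[Section 2.3 and Chapter 4]{Hov}. Its construction does not carry
over to the category $\Qco(\PL)$ of quasi-coherent sheaves on the
projective line over a field $k$, because the natural generators
$\OO(m)$ are not projective. Enochs, Estrada and Garc\'{\i}a-Rozas
showed that locally projective sheaves, of arbitrary rank, are an
adequate substitute: they induce a monoidal model structure on
$\Ch(\Qco(\PL))$ \cite[Theorems 6.1 and 6.2]{EEG}.

The proof in \cite{EEG} establishes the completeness of three cotorsion
pairs, one of sheaves and two of complexes. Each time it uses the
Eklof--Trlifaj form of the small object argument \cite{ET}, and the last
pair also requires Kaplansky classes and a construction of small exact
subcomplexes. Results of Gillespie \cite{Gill} then relate the pairs,
and Hovey's correspondence \cite{HovCot} turns them into a model
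structure. The theorem was later extended to many other schemes by
Estrada, Guil Asensio, Prest and Trlifaj \cite[Corollary 1.2]{EGPT},
using Hill's lemma, and it now belongs to the theory of deconstructible
classes (see \cite[Theorem 4.22]{SS} and \cite[Section 8]{St}). Cisinski
and D\'eglise \cite{CD} obtain monoidal model structures from flat
generating families in another way, which describes the cofibrant
objects as retracts of cell complexes. All of these constructions rest
on the small object argument.

Our purpose is to prove the theorem of \cite{EEG} without the small
object argument, Hovey's correspondence, or any theorem on cotorsion
pairs. The main tool is the sheaf
$$T=\varinjlim\,\bigl(\OO\to\OO(1)^{2}\to\OO(2)^{4}\to\cdots\bigr).$$
If a complex $K$ is written as $F/N$, where $F$ is a contractible
complex of sums of line bundles, then
$$K=F/N\longrightarrow (F\otimes T)/N$$
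is already a fibrant replacement. Both factorizations follow from this
by mapping cones and a pushout. The lifting axiom reduces at once to
complexes with zero differential, and so to the vanishing of one
$\Ext^1$ group of sheaves. That vanishing is the only step which needs
transfinite induction, and we prove it in full. The argument uses that
the two charts of $\PL$ are spectra of principal ideal domains, so it
does not replace the general results quoted above.

The closest precedent for the method is Strickland's note \cite{Str},
where the projective model structure for complexes of abelian groups is
built from a functorial two-step free resolution. Every complex is
fibrant in that setting, and the sheaf $T$ is what we add in order to
handle fibrancy. This sheaf is modelled on Lukas's modules \cite{Luk};
for the Lukas tilting sheaf, which is attached to the class of all
vector bundles, see \cite{AK}. The pushouts we use to pass from
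embeddings to factorizations go back to Salce \cite{Sal} and Hovey
\cite{HovCot}. Other borrowed ideas are credited where they occur.

Section \ref{prel} fixes the notation. Section \ref{sheaves} contains
the two facts about sheaves that we need, and Section \ref{complexes}
draws their consequences for complexes. The main theorems are proved in
Section \ref{model}, and Section \ref{ext} records the resulting formula
for the extension functors.

\section{Preliminaries}\label{prel}

Let $k$ be any field, $\PL=\operatorname{Proj}k[x_0,x_1]$ and
$x=x_1/x_0$. The charts $x_0\neq0$ and $x_1\neq 0$ have coordinate rings
$R_0=k[x]$ and $R_1=k[x^{-1}]$. By a \emph{sheaf} we always mean a
quasi-coherent sheaf on $\PL$. We identify a sheaf $M$ with the diagram
$M_0\to M_{01}\leftarrow M_1$ of its sections over the two charts and
their intersection. Kernels, colimits and tensor products are computed
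on the charts.

We take the following textbook facts for granted. Every line bundle is
isomorphic to some $\OO(m)$. The sheaves form a Grothendieck category
generated by $\U=\{\OO(m):m\in\Z\}$. The category $\Ch(\Qco(\PL))$ of
unbounded complexes is complete, cocomplete and closed symmetric
monoidal for the usual tensor product of complexes. Finally, \v{C}ech
cohomology gives natural isomorphisms
\begin{equation}\label{cech}
\Ext^1(\OO(-m),M)\cong H^1(\PL,M(m))\cong M_{01}/(M_0+x^mM_1),
\end{equation}
where $M_0$ and $M_1$ stand for their images in $M_{01}$
\cite[II.5.7, III.4.5, III.6.3, III.6.7]{Har}. In particular
$\Ext^1(\OO(-m),-)$ preserves all colimits, and it vanishes on $\OO(n)$
when $m+n\geq-1$.

\begin{defn}
A sheaf $P$ is \emph{locally projective} if $P_i$ is a projective, or
equivalently free, $R_i$-module for $i=0,1$. We write $\PP$ for the
class of these sheaves, and $\Uo$ for the class of sheaves $C$ with
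$\Ext^1(\OO(m),C)=0$ for all $m\in\Z$.
\end{defn}

\begin{lem}\label{closure}
The classes $\PP$ and $\Uo$ are closed under extensions, direct sums and
twists. Moreover $\PP$ is closed under tensor products and subsheaves,
and $\Uo$ is closed under quotients.
\end{lem}
\begin{proof}
Free modules over a principal ideal domain are closed under extensions,
sums, tensor products and submodules. The class $\Uo$ is closed under
extensions and twists by its definition, and under sums and quotients by
\eqref{cech}.
\end{proof}

Differentials raise degrees. We write $Z(X)$ and $B(X)$ for the
subcomplexes of cycles and boundaries of a complex $X$, and $Z^nX$,
$B^nX$ for their terms. The complex of abelian groups $\HOM(X,Y)$ has
$\prod_j\Hom(X^j,Y^{j+n})$ in degree $n$, with differential
$f\mapsto df-(-1)^nfd$. We let $\Ch(\PP)$ and $\Ch(\Uo)$ be the classes
of complexes with all terms in $\PP$ and in $\Uo$, respectively. The
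theorem of \cite{EEG} is stated in terms of the following classes of
Gillespie \cite{Gill}.

\begin{defn}\label{dg}
Let $\barP$ (resp.\ $\barUo$) be the class of exact complexes with all
cycles in $\PP$ (resp.\ $\Uo$). Put
\begin{align*}
\dgP&=\{X\in\Ch(\PP):\HOM(X,Y)\text{ is exact for all }Y\in\barUo\},\\
\dgUo&=\{Y\in\Ch(\Uo):\HOM(X,Y)\text{ is exact for all }X\in\barP\}.
\end{align*}
The members of $\dgP$ are the \emph{dg-locally projective} complexes.
\end{defn}

The condition on the terms is part of Gillespie's definition. It is left
implicit in \cite[Section 5]{EEG} and is used in the proof of
\cite[Theorem 6.2]{EEG}.

The next lemma is well known (see \cite{HovCot} or \cite{Str}). We shall
apply it both to sheaves and to complexes.

\begin{lem}\label{lift}
In an abelian category, let $i:A\to B$ be a monomorphism with cokernel
$X$ and $p:E\to D$ an epimorphism with kernel $Y$. If $\Ext^1(X,Y)=0$,
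then $i$ has the left lifting property with respect to $p$.
\end{lem}
\begin{proof}
A commutative square from $i$ to $p$ embeds $A$ in $Q=B\times_DE$.
Dividing the last two terms of $0\to Y\to Q\to B\to0$ by $A$ gives an
exact sequence $0\to Y\to Q/A\to X\to0$, and $Q\cong B\times_X(Q/A)$ by
the five lemma. By hypothesis $Q/A\to X$ has a section $s$. If
$\pi:B\to X$ is the projection, then $(1,s\pi):B\to Q$ is a section of
$Q\to B$. It restricts on $A$ to $(i,0)$, which is the given embedding.
Its composite with $Q\to E$ is therefore a lift.
\end{proof}

\section{Locally projective sheaves and the class $\Uo$}\label{sheaves}

\subsection{Filtrations by line bundles}

The following statement is \cite[Corollary 4.7]{EEG}. As there, we use
Kaplansky's back-and-forth idea \cite{Kap}. We apply it in the generic
fibre, where it combines with the classical way of filtering a vector
bundle on a curve by means of a flag.

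\begin{thm}\label{filt}
Every $P\in\PP$ is the union of a well-ordered chain of subsheaves which
starts at $0$, is continuous at limit ordinals, and whose successive
quotients are line bundles or zero.
\end{thm}
\begin{proof}
Let $V$ be the generic fibre of $P$. It is a vector space over $k(x)$
containing $P_0$, $P_1$ and $P_{01}$. Since localization commutes with
finite intersections, every subspace $W\subseteq V$ defines a subsheaf
$$P\cap W=(P_0\cap W\to P_{01}\cap W\leftarrow P_1\cap W).$$

For $i=0,1$ choose an $R_i$-basis $\mathcal B_i$ of $P_i$. Each of them
is also a basis of $V$. Call a subspace \emph{balanced} if it is spanned
by a subset of $\mathcal B_0$ and also by a subset of $\mathcal B_1$.
Any sum of balanced subspaces is balanced. Every $v\in V$ lies in a
balanced subspace of at most countable dimension: enlarge $k(x)v$ to the
span of a finite subset of $\mathcal B_0$, enlarge this to the span of a
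finite subset of $\mathcal B_1$, continue alternately, and take the
union.

Thus $V=\sum_{\alpha<\lambda}W_\alpha$ for some ordinal $\lambda$, where
each $W_\alpha$ is balanced and is spanned by a sequence
$(w_{\alpha,n})_{n<\omega}$. List the $w_{\alpha,n}$ in lexicographic
order as $(v_\beta)_{\beta<\mu}$, and for $\beta\leq\mu$ let $V_\beta$
be the span of $\{v_\gamma:\gamma<\beta\}$. The subsheaves
$P\cap V_\beta$ form a continuous chain from $0$ to $P$.

Consider $L=(P\cap V_{\beta+1})/(P\cap V_\beta)$, where
$v_\beta=w_{\alpha,n}$. The subspace $W=\sum_{\alpha'<\alpha}W_{\alpha'}$
lies in $V_\beta$ and has finite codimension in $V_{\beta+1}$. It is
balanced, so $P_i/(P_i\cap W)$ is free on $\mathcal B_i\setminus W$. The
submodule $(P_i\cap V_{\beta+1})/(P_i\cap W)$ is then free too, and its
rank is finite because it embeds in $V_{\beta+1}/W$. Hence its quotient
$L_i$ is finitely generated. But $L_i$ is an $R_i$-submodule of
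$V_{\beta+1}/V_\beta$ and spans this space, whose dimension is $0$ or
$1$. So $L$ is zero or a line bundle.
\end{proof}

The usual proof of Eklof's lemma (cf.\ \cite[Lemma 1]{ET}) now gives the
vanishing that we need.

\begin{cor}\label{van}
$\Ext^1(P,C)=0$ for all $P\in\PP$ and $C\in\Uo$.
\end{cor}
\begin{proof}
Let $p:E\to P$ be an epimorphism with kernel $C$, and let
$(P^{(\beta)})_{\beta\leq\mu}$ be the chain of Theorem \ref{filt}. By
induction on $\beta$ we lift the inclusions $P^{(\beta)}\to P$
compatibly through $p$. At a successor we use Lemma \ref{lift} and
$\Ext^1(\OO(m),C)=0$, and at a limit we take the union. For $\beta=\mu$
we obtain a section of $p$.
\end{proof}

\subsection{The sheaf $T$}

\begin{prop}\label{T}
There is an exact sequence $0\to\OO\to T\to\overline T\to0$, split on
each chart, such that $\overline T\in\PP$ and $M\otimes T\in\Uo$ for
every sheaf $M$.
\end{prop}
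\begin{proof}
Let $T$ be the direct limit of the sheaves $T^{(n)}=\OO(n)^{\oplus2^n}$,
$n\geq0$, along the maps
$$(x_0,x_1):T^{(n)}\longrightarrow T^{(n)}(1)\oplus T^{(n)}(1)=T^{(n+1)}.$$
On the chart $x_i\neq0$ multiplication by $x_i$ is an isomorphism, so
there each of these maps is a split monomorphism with free cokernel.
Hence $\OO=T^{(0)}\to T$ is also split injective on each chart, and its
cokernel $\overline T$ is there the direct sum of these free modules.

For fixed $m$ the group $\Ext^1(\OO(m),T^{(n)})$ vanishes for all large
$n$. Since $\Ext^1(\OO(m),-)$ preserves direct limits, $T\in\Uo$. Any
sheaf $M$ is a quotient of a sum of line bundles, so $M\otimes T$ is a
quotient of a sum of twists of $T$. It lies in $\Uo$ by Lemma
\ref{closure}.
\end{proof}

Because of the local splitting, the sequence
$0\to M\to M\otimes T\to M\otimes\overline T\to0$ is exact for every
sheaf or complex $M$.

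\begin{rem}\label{cot}
Although we shall not use it, it follows that $(\PP,\Uo)$ is a complete
cotorsion pair, as in \cite{EEG}. Write a sheaf $M$ as $F/N$ with $F$ a
sum of line bundles, and let $G$ be the pushout of
$F\leftarrow N\to N\otimes T$. Then $G$ contains $F$ with quotient
$N\otimes\overline T$, so $G\in\PP$. The two approximation sequences are
$$0\to M\to(F\otimes T)/N\to F\otimes\overline T\to0,\qquad
0\to N\otimes T\to G\to M\to0.$$
If $\Ext^1(M,-)$ vanishes on $\Uo$, the second one splits and $M\in\PP$.
Together with Corollary \ref{van} and $\U\subseteq\PP$, this shows that
each of $\PP$ and $\Uo$ is the $\Ext^1$-orthogonal of the other.
\end{rem}

\section{Orthogonality and approximations in $\Ch(\Qco(\PL))$}
\label{complexes}

We first extend Corollary \ref{van} to complexes. The reduction to zero
differentials is the one familiar from hereditary rings.

\begin{prop}\label{orth}
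Let $X\in\Ch(\PP)$ and $Y\in\Ch(\Uo)$, and suppose that one of them is
exact. Then $\HOM(X,Y)$ is exact, and $\Ext^1(X,Y)=0$ in the category of
complexes.
\end{prop}
\begin{proof}
In the exact sequences
$$0\to Z(X)\to X\to X/Z(X)\to0,\qquad 0\to B(Y)\to Y\to Y/B(Y)\to0$$
the four outer complexes have zero differential. The terms of $Z(X)$ and
$X/Z(X)$ embed in terms of $X$, so they lie in $\PP$. The terms of
$B(Y)$ and $Y/B(Y)$ are quotients of terms of $Y$, so they lie in $\Uo$.
By Corollary \ref{van}, the functor $\HOM(-,Y)$ keeps the first sequence
exact and $\HOM(X,-)$ keeps the second one exact.

Suppose that $Y$ is exact. By the first sequence we may assume that $X$
has zero differential. Then $\HOM(X,Y)$ is a product of shifts of
complexes $\Hom(P,Y)$ with $P\in\PP$. These are exact, since
$Z^nY=B^nY\in\Uo$ and so $\Hom(P,-)$ preserves the exactness of
$0\to Z^nY\to Y^n\to Z^{n+1}Y\to0$.

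Suppose instead that $X$ is exact. By the second sequence we may assume
that $Y$ has zero differential. Then $\HOM(X,Y)$ is a product of shifts
of complexes $\Hom(X,C)$ with $C\in\Uo$. These are exact, since
$Z^{n+1}X\in\PP$ and so $\Hom(-,C)$ preserves the exactness of
$0\to Z^nX\to X^n\to Z^{n+1}X\to0$.

This proves the first claim. For the second, let $0\to Y\to E\to X\to0$
be an extension of complexes. By Corollary \ref{van} it has a degreewise
section $s$. Then $ds-sd$ is a cycle of degree $1$ in $\HOM(X,Y)$, so it
equals $dh-hd$ for some $h:X\to Y$ of degree $0$. The section $s-h$ is a
chain map.
\end{proof}

\begin{cor}\label{termwise}
The classes $\barP$ and $\barUo$ consist of the exact complexes in
$\Ch(\PP)$ and in $\Ch(\Uo)$, respectively. Moreover $\dgP=\Ch(\PP)$ and
$\dgUo=\Ch(\Uo)$.
\end{cor}
\begin{proof}
In an exact complex each term is an extension of two sheaves of cycles,
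and each sheaf of cycles is both a subsheaf and a quotient of a term. So
the first claim follows from Lemma \ref{closure}. The second then
follows from Proposition \ref{orth}.
\end{proof}

\begin{defn}\label{maps}
A \emph{cofibration} is a monomorphism of complexes with cokernel in
$\Ch(\PP)$. A \emph{fibration} is an epimorphism of complexes with
kernel in $\Ch(\Uo)$. A cofibration (resp.\ fibration) is \emph{trivial}
if it is a quasi-isomorphism, that is, if its cokernel (resp.\ kernel)
is exact.
\end{defn}

A composite of cofibrations is a cofibration, because $\PP$ is closed
under extensions.

Given a complex $K$, take one copy of the complex
$\OO(m)\xrightarrow{\,1\,}\OO(m)$, in degrees $n$ and $n+1$, for all
$m,n\in\Z$ and each morphism $\OO(m)\to K^n$. Let $F(K)$ be the direct
sum of these copies. Since $\U$ generates, the evident chain map
$\varepsilon:F(K)\to K$ is an epimorphism, and we get an exact sequence
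\begin{equation}\label{pres}
0\to N(K)\to F(K)\xrightarrow{\ \varepsilon\ }K\to0
\end{equation}
which is functorial in $K$. The complex $F(K)$ is contractible and lies
in $\Ch(\PP)$. Its subcomplex $N(K)$ also lies in $\Ch(\PP)$, by Lemma
\ref{closure}.

\begin{prop}\label{approx}
For every complex $K$ there are, functorially in $K$,
\begin{enumerate}
\item[(a)] a trivial cofibration $K\to K'$ with $K'\in\Ch(\Uo)$;
\item[(b)] a cofibration $K\to K''$ with $K''\in\Ch(\Uo)$ and $K''$
exact.
\end{enumerate}
\end{prop}
\begin{proof}
Write $F=F(K)$ and $N=N(K)$, so that $N\subseteq F\subseteq F\otimes T$.

(a) Put $K'=(F\otimes T)/N$. Its terms are quotients of the sheaves
$F^n\otimes T\in\Uo$, so they lie in $\Uo$. It contains $K=F/N$ with
quotient $F\otimes\overline T$. This quotient lies in $\Ch(\PP)$, and it
is contractible because $F$ is.

(b) The mapping cone $Q$ of $N\to F$ lies in $\Ch(\PP)$, and by
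\eqref{pres} the map $\varepsilon$ induces a quasi-isomorphism $Q\to K$.
The mapping cone $J$ of $Q\to K$ is therefore exact. The inclusion
$K\to J$ has cokernel $Q[1]$, so it is a cofibration. Compose it with
the trivial cofibration $J\to J'$ of (a), and put $K''=J'$.
\end{proof}

\section{The monoidal model structure on $\Ch(\Qco(\PL))$}\label{model}

We can now prove \cite[Theorems 6.1 and 6.2]{EEG}. Model structures are
understood as in \cite[Definition 1.1.3]{Hov}, so the factorizations
must be functorial.

\begin{thm}\label{main}
The quasi-isomorphisms, together with the cofibrations and fibrations of
Definition \ref{maps}, form a model structure on $\Ch(\Qco(\PL))$. Its
classes of cofibrant and fibrant objects are $\dgP=\Ch(\PP)$ and
$\dgUo=\Ch(\Uo)$, and its trivial objects are the exact complexes.
\end{thm}
\begin{proof}
Quasi-isomorphisms have the two-out-of-three property and are closed
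under retracts. Cofibrations and fibrations are closed under retracts
because monomorphisms and epimorphisms are, and because $\PP$ and $\Uo$
are closed under direct summands. Both lifting axioms follow from Lemma
\ref{lift} and Proposition \ref{orth}.

To factor a chain map $f:A\to B$, let $K$ be the kernel of the
epimorphism $(f,\varepsilon):A\oplus F(B)\to B$. Let $K\to L$ be either
of the two cofibrations of Proposition \ref{approx}. Pushing out along
it gives a commutative diagram with exact rows
$$\begin{CD}
0@>>>K@>>>A\oplus F(B)@>{(f,\varepsilon)}>>B@>>>0\\
@. @VVV @VV{j}V @| @.\\
0@>>>L@>>>E@>{p}>>B@>>>0.
\end{CD}$$
The map $p$ is a fibration, since its kernel is $L$. The map $j$ is a
monomorphism with cokernel $L/K$, so it is a cofibration. The inclusion
$\iota:A\to A\oplus F(B)$ is a trivial cofibration. Thus
$f=p\circ(j\iota)$ is a cofibration followed by a fibration, and the
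construction is functorial in $f$. For $L=K'$ the cofibration is
trivial, and for $L=K''$ the fibration is trivial.

The description of the three classes of objects follows from Definition
\ref{maps} and Corollary \ref{termwise}.
\end{proof}

\begin{thm}\label{monoidal}
The model structure of Theorem \ref{main} is monoidal for the tensor
product of complexes.
\end{thm}
\begin{proof}
The unit $\OO$ is cofibrant, so only the pushout-product axiom of
\cite[Definition 4.2.6]{Hov} has to be checked. Let $A\to B$ and
$C\to D$ be cofibrations with cokernels $X$ and $Y$. We must show that
$$u:(A\otimes D)\amalg_{A\otimes C}(B\otimes C)\longrightarrow B\otimes D$$
is a cofibration, and that it is trivial when $X$ or $Y$ is exact.

By right exactness of the tensor product, the cokernel of $u$ is
$X\otimes Y$, which lies in $\Ch(\PP)$ by Lemma \ref{closure}. On each
chart the terms of $X$ and $Y$ are free, so there $B\cong A\oplus X$ and
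$D\cong C\oplus Y$ as graded modules. Then $u$ is the inclusion of three
of the four summands of $B\otimes D$. Hence $u$ is a monomorphism, and
so a cofibration.

If $X$ is exact, then on each chart it is an exact complex with free
cycles, and is therefore contractible. So $X\otimes Y$ is contractible
on each chart, and in particular exact. The case of $Y$ is symmetric.
\end{proof}

\begin{rem}
The skyscraper sheaf $(k[x]/(x)\to0\leftarrow0)$ is fibrant by
\eqref{cech}. It is not injective, since its embedding in
$(k[x]/(x^2)\to0\leftarrow0)$ does not split. In the injective model
structure, and in Hovey's locally free model structure \cite{HovSh},
fibrant complexes have injective terms. So the structure above differs
from both, as noted in \cite{EEG}.
\end{rem}

\section{Derived extension functors from two-term resolutions}\label{ext}

The resolutions of \cite[Section 7]{EEG} can now be made explicit. If
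$X$ is cofibrant, the usual cylinder of the complex $X$ contains
$X\oplus X$ with quotient $X[1]$, so it is a cylinder object for the
model structure. Hence, for $Y$ fibrant, the morphisms $X\to Y[n]$ in
the derived category form the group $H^n\HOM(X,Y)$.

Let $M$ and $M'$ be sheaves, and write $M=F/N$ with $F$ a sum of line
bundles. The complex $X=(N\to F)$, in degrees $-1$ and $0$, is cofibrant
and quasi-isomorphic to $M$. The complex
$Y=(M'\otimes T\to M'\otimes\overline T)$, in degrees $0$ and $1$, is
fibrant and quasi-isomorphic to $M'$, by Proposition \ref{T} and Lemma
\ref{closure}. Therefore
$$\Ext^n(M,M')\cong H^n\HOM(X,Y)\qquad\text{for all }n\geq0.$$

\end{document}
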